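# Relaxation of Bose condensates to the ground state in driven optical cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the mean-field equations for a Bose-Einstein condensate in a driven, lossy standing wave cavity, without linearization, mode truncation or adiabatic elimination. For an ideal gas pumped on the red side of the cavity resonance we prove that the light field converges for every initial state. Every spatially symmetric wave function converges to a self-consistent eigenstate. Apart from a discrete set of pump strengths, a generic symmetric wave function converges to a ground state, however strongly it is excited. The condition on the detuning is sharp. For interacting atoms we exclude self-sustained oscillations of the light and prove nonlinear stability. For a ring cavity we derive an exact linear stability criterion.

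## I. Introduction

A condensate in a high-finesse resonator acts back on the light that traps it. This back-action has been observed as collective optomechanical motion [1] and has been used to cool atoms below the recoil limit [2]; see Ref. [3] for a review.

Horak and Ritsch [4] predicted that cavity loss damps the collective excitations of a condensate. They linearized the coupled equations around the ground state and obtained damping rates numerically and in a Lamb-Dicke expansion. Related damping was studied for transverse pumping [5,6]. Later work treated multistability in the lowest and in higher bands [7,8], limit cycles in a two-mode model [9], and subrecoil cooling of a few particles [10]. These studies rest on linearization, truncation or simulation. To our knowledge none decides whether a strongly excited condensate reaches the ground state. It might instead end on a limit cycle, in an excited band, or in a moving state that the light cannot detect.

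The closest rigorous results come from control theory. Nersesyan and Beauchard proved weak convergence of a bilinear Schrödinger equation to its ground state [11], using an invariance principle of the type in Ref. [12]. Their feedback law is designed for that purpose and depends on the whole wave function. They also assume nonvanishing couplings and nonresonant transition frequencies. A cavity senses only one expectation value. It also selects the final lattice depth itself, so the corresponding spectral facts are needed at every depth.

Here we prove global relaxation for the model of Ref. [4]. We use the same invariance strategy, together with a functional that decreases at any amplitude, a classification of the states that the light cannot detect, and an instability theorem for excited states. Section II contains these steps. Section III treats the ring cavity, Sec. IV the interacting gas, and Sec. V lists what remains open.

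## II. BEC in a standing wave cavity

We set $\hbar=1$, measure frequencies in units of four times the recoil frequency $\omega_R$, and scale the lattice period to $2\pi$. The wave function is periodic and normalized over one period. The equations of Ref. [4] are then

$$\dot\alpha=-(\kappa+iD)\alpha+\eta,\qquad D=N\langle\psi|U|\psi\rangle-\Delta_c,\tag{1a}$$

$$i\dot\psi=\left(-\partial_x^2+nU+g|\psi|^2\right)\psi,\qquad n=|\alpha|^2,\quad U=U_0\cos^2(x/2).\tag{1b}$$

Here $\kappa>0$ is the cavity decay rate, $\eta>0$ the pump strength, $\Delta_c$ the pump-cavity detuning, $N$ the atom number and $g\ge0$ the collision strength. We take $U_0>0$. The case $U_0<0$ reduces to this one by shifting $x$ by $\pi$ and replacing $\Delta_c$ by $\Delta_c-NU_0$.

The state space $P$ consists of the pairs $(\alpha,\psi)$ with $\|\psi\|=1$ and finite kinetic energy, $\psi\in H^1$. The states with even $\psi$ form a closed invariant subset $P_e$. Since $H^1$ is an algebra in one dimension, Eqs. (1) are locally well posed. The energy

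$$\mathcal E(\psi,n)=\int\left(|\psi'|^2+nU|\psi|^2+\tfrac g2|\psi|^4\right)dx$$

obeys

$$\frac{d}{dt}\left(N\mathcal E-\Delta_cn\right)=D\dot n.\tag{2}$$

As $D$ is bounded, $\alpha$ and $\mathcal E$ stay bounded on finite time intervals. The evolution is therefore a group of homeomorphisms of $P$.

### A. Ground state and its basin of attraction

Let $u_j,E_j$ ($j\ge0$) be the real normalized even eigenfunctions and the eigenvalues of $H=-\partial_x^2+nU$. Let $\tilde u_j,\tilde E_j$ ($j\ge1$) be the odd ones. Within each parity the eigenvalues are simple, and hence analytic in $n$. We write $U_{jm}=\langle u_j|U|u_m\rangle$.

For $g=0$, a *stationary state of level $j$* has $\psi=u_j$ up to a phase and $\alpha=\eta/(\kappa+iD_j)$, where $D_j=NU_{jj}-\Delta_c$ and

$$n\left[\kappa^2+D_j(n)^2\right]=\eta^2.\tag{3}$$

For each $j$ this analytic equation has finitely many solutions, all in $(0,\eta^2/\kappa^2]$. We call the states of level $0$ *ground states*. There can be several because of optical bistability.

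A solution *converges* to $(\alpha_*,u)$ if $\alpha(t)\to\alpha_*$ and $\min_\theta\|\psi(t)-e^{i\theta}u\|\to0$ in $L^2$. The fraction of atoms in $u$ then tends to one. A set is *meagre* if it is a countable union of nowhere dense sets. By Baire's theorem, its complement in $P_e$ is dense.

**Theorem 1.** *Let $g=0$, and let $\kappa$, $N$ and $U_0$ be arbitrary. For $\Delta_c\le0$:*

*(a) The field $\alpha(t)$ converges for every initial state in $P$.*

*(b) Every solution in $P_e$ converges to a stationary state.*

*(c) Let $\eta$ lie outside an exceptional set with finitely many points in each bounded interval. Then all initial states in $P_e$, apart from a meagre set, converge to a ground state.*

*For $\Delta_c>0$, on the other hand:*

*(d) For all sufficiently large $\eta$, only a meagre subset of $P_e$ converges to a ground state.*

All examples in Ref. [4] have $\Delta_c=0$. A symmetry assumption is unavoidable in (b): a superposition of one even and one odd eigenfunction has constant $\langle U\rangle$, and at a self-consistent $n$ it oscillates forever.

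### B. Energy loss at arbitrary amplitude

In this subsection $g\ge0$ is arbitrary and $\Delta_c\le0$, so that $D>0$ in every state. Red-detuned light is known to do negative work on a small oscillation [13]. We need an exact version of this statement.

With $\alpha=re^{-i\varphi}$, Eq. (1a) becomes

$$\dot r=\eta\cos\varphi-\kappa r,\qquad r\dot\varphi=Dr-\eta\sin\varphi.\tag{4}$$

The disc $r<\eta/\kappa$ is forward invariant, and every solution enters it. To see the latter, suppose that $r\ge\eta/\kappa$ for all $t\ge0$. Then $\dot r\le-\eta(1-\cos\varphi)\le0$. By Eq. (2), $\psi$ is bounded in $H^1$, and compactness gives $D\ge d>0$. Since $1-\cos\varphi$ is integrable and $\dot\varphi$ is bounded, $\cos\varphi\to1$. But then $\dot\varphi\ge d/2$ at late times, a contradiction.

Inside the disc we put $\varphi_s=\arccos(\kappa r/\eta)$ and choose the branch $-\varphi_s\le\varphi<2\pi-\varphi_s$. We define

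$$\mathcal L=N\mathcal E(\psi,n)-\Delta_cn-W(n)+K(\alpha),\tag{5}$$

$$W(n)=\int_0^n\sqrt{\eta^2/s-\kappa^2}\,ds,\qquad K=2r\int_{\varphi_s}^{\varphi}(\kappa r-\eta\cos\theta)\,d\theta,$$

with $K(0)=0$. For $r>0$ we have $K\ge0$, with equality only at $\varphi=\varphi_s$. Also $W\le\pi\eta^2/2\kappa$. An upper bound on $\mathcal L$ therefore bounds the kinetic energy.

**Lemma 1.** *If $|\alpha(t_0)|<\eta/\kappa$, then for all $t\ge t_0$*

$$\mathcal L(t)+\frac{\kappa^2}{\eta^2}\int_{t_0}^t\dot n^2\,dt'\le\mathcal L(t_0).\tag{6}$$

*Proof.* Away from the origin and the branch cut we have $\dot W=2\eta\dot r\sin\varphi_s$ and

$$\partial_\varphi K=-2r\dot r,\qquad \partial_rK=4\kappa r(\varphi-\varphi_s)-2\eta(\sin\varphi-\sin\varphi_s).$$

When we insert Eqs. (2) and (4), all terms containing $D$ cancel:

$$\dot{\mathcal L}=4\kappa r\dot r(\varphi-\varphi_s)=4\kappa\eta r(\cos\varphi-\cos\varphi_s)(\varphi-\varphi_s).\tag{7}$$

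On the chosen branch the last two factors have opposite signs. Moreover $|\varphi-\varphi_s|\ge|\dot r|/\eta$. Hence

$$\dot{\mathcal L}\le-4\kappa r\dot r^2/\eta\le-\kappa^2\dot n^2/\eta^2.$$

On the cut $\dot r=0$, and $\varphi+\varphi_s$ increases at the rate $D+(\eta/r)\sin\varphi_s>0$. Crossings are thus isolated and always lead from $\varphi=2\pi-\varphi_s$ to $\varphi=-\varphi_s$. Each lowers $\mathcal L$ by $4\pi\kappa n$.

At a zero of $\alpha$ we have $\dot\alpha=\eta$, whereas the cut leaves the origin along the imaginary axis. Zeros are therefore isolated, crossings do not accumulate at them, and $\mathcal L$ is continuous there. Integration gives Eq. (6). ∎

We call a solution *dark* if $\alpha$ is constant. By Eq. (1a), $D$ is then constant as well. In addition $n(\kappa^2+D^2)=\eta^2$ and $K=0$.

Let $\Omega$ be the set of limit points in $\mathbb C\times L^2$ of a given solution as $t\to\infty$.

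**Lemma 2.** *$\Omega$ is nonempty, compact and connected, and the solution approaches it. Each of its points lies on a dark solution with $\mathcal L\le\mathcal L(t_0)$.*

*Proof.* By Lemma 1, $\psi$ is bounded in $H^1$. The orbit is thus precompact in $\mathbb C\times L^2$, which gives the first statement.

By Eq. (1b), $\dot\psi$ is bounded in $H^{-1}$. Let $t_k\to\infty$ and fix $\frac12<s<1$. By the Arzelà-Ascoli theorem, a subsequence of the solutions shifted by $t_k$ converges in $\mathbb C\times H^s$, uniformly on bounded time intervals. The limit solves Eqs. (1).

Since $\dot n$ is square integrable, $n$ is constant for the limit. The relation $\dot n=2\eta\,\mathrm{Re}\,\alpha-2\kappa n$ then fixes $\mathrm{Re}\,\alpha$, and by continuity $\alpha$. The bound on $\mathcal L$ follows from $K\ge0$ and the weak lower semicontinuity of $\mathcal E$. ∎

### C. Dark states

We return to $g=0$. Put $v=nU_0/2>0$ and $V=v\cos x$, so that $H=-\partial_x^2+V+v$. In the harmonic approximation of Ref. [4], most transitions decouple from the light. The full potential has no selection rule other than parity.

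**Lemma 3.** *For every $n>0$, the matrix element of $U$ between two different eigenfunctions of equal parity is nonzero.*

*Proof.* We use the classical fourth order equation for a product of two solutions. Let $y_i''=(V-e_i)y_i$ for $i=1,2$. Put $w=y_1y_2$, $Y=y_1'y_2-y_1y_2'$, $e=(e_1+e_2)/2$ and $\delta=e_1-e_2$. Differentiation gives

$$Y'=-\delta w,\qquad w''=2y_1'y_2'+2(V-e)w,\qquad (y_1'y_2')'=(V-e)w'+\tfrac\delta2Y.$$

Hence $w''''=[4(V-e)w'+2V'w]'-\delta^2w$. For the Fourier coefficients of $w$ this reads

$$(k^4-4ek^2+\delta^2)w_k+vk\left[(2k-1)w_{k-1}+(2k+1)w_{k+1}\right]=0.\tag{8}$$

The function $w$ is even, and $w_0=0$ by orthogonality. The matrix element equals $\pi U_0w_1$. If it vanished, Eq. (8) would give $w_k=0$ for all $k$. This is impossible, because eigenfunctions have only isolated zeros. ∎

Transitions of equal frequency could still cancel one another. To exclude this we need the standard asymptotics

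$$\epsilon_m:=E_m-v-m^2=\frac{v^2}{8m^2}+O(m^{-3}),\tag{9}$$

which hold for both parities, uniformly for bounded $v$.

For completeness we derive Eq. (9). The min-max principle gives $|\epsilon_m|\le v$. In the basis $|k\rangle\propto\cos kx$ (or $\sin kx$), $V$ connects only neighbouring $k$. Let $R$ be the inverse of $m^2+\epsilon_m+\partial_x^2$ on the complement of $|m\rangle$, so that $\|R\|=O(1/m)$. Eliminating this complement yields

$$\epsilon_m=\langle m|VR(1-VR)^{-1}V|m\rangle=\frac{v^2(1-\epsilon_m)}{2[4m^2-(1-\epsilon_m)^2]}+O(m^{-3}).$$

The term cubic in $V$ vanishes, since three steps cannot return to $m$. Thus $\epsilon_m=O(m^{-2})$, and reinserting this gives Eq. (9).

**Lemma 4.** *Let $n>0$, and let $\psi(t)=e^{-iHt}\psi(0)\neq0$ have definite parity. If $\langle\psi(t)|U|\psi(t)\rangle$ is constant, then $\psi(0)$ is an eigenfunction.*

*Proof.* We treat the even case, as the odd case is identical. Let $\psi(0)=\sum c_mu_m$. Averaging $e^{i\omega t}\langle U\rangle$ over time gives

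$$\sum_{E_p-E_l=\omega}c_l^*c_pU_{lp}=0\qquad(\omega\ne0).\tag{10}$$

This step is justified because truncations of $\psi(t)$ converge uniformly in $t$. The sum converges absolutely because each $l$ has at most one partner $p$.

Suppose that finitely many levels, but at least two, are occupied. Only the highest and the lowest contribute to the largest frequency, so Eq. (10) contradicts Lemma 3.

Suppose that infinitely many levels are occupied. By Eq. (9) we can fix an occupied level $j$ with $0<\epsilon_j<1$. For each occupied $m>j$, Lemma 3 and Eq. (10) require a second pair $(l,p)$ with

$$E_p-E_l=E_m-E_j,\qquad p\ne m.$$

As $m\to\infty$, also $p\to\infty$. Modulo integers we have $\epsilon_l-\epsilon_j\equiv\epsilon_p-\epsilon_m$, and the right side tends to zero. Since $\epsilon_j$ is not an integer and $\epsilon_l\to0$ for large $l$, the index $l$ stays bounded. Then $E_p-E_m=E_l-E_j$ stays bounded too. This is impossible, because $p\neq m$ and the level spacing diverges. ∎

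*Proof of Theorem 1(b).* By Lemmas 2 and 4, every point of $\Omega$ is a stationary state. The bound on the kinetic energy restricts its level, so that up to a phase there are finitely many candidates. As $\Omega$ is connected, only one occurs. ∎

*Proof of Theorem 1(a).* Call $n$ resonant if $E_m-E_j=\tilde E_p-\tilde E_l$ for some $m>j$ and $p>l$. For deep lattices the eigenvalues have the expansion [14]

$$\tfrac s2\sqrt{nU_0}-\tfrac1{32}(s^2+1)+O(n^{-1/2}),\tag{11}$$

with $s=4m+1$ for $E_m$ and $s=4m-1$ for $\tilde E_m$. A resonance valid for all $n$ would require equal differences of both $s$ and $s^2$. This would imply $4m+1=4p-1$, which is impossible. By analyticity the resonant values of $n$ are countable.

The expectation $\langle U\rangle$ is the sum of contributions from the even and the odd part of $\psi$. At nonresonant $n$ these have no nonzero frequency in common. On a dark solution each is therefore constant, and by Lemma 4 each part is an eigenfunction or zero.

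The weight $q$ of the odd part is conserved by Eqs. (1). A nonresonant limit value of $n$ thus solves Eq. (3) with $D_j$ replaced by $(1-q)D_j+q\tilde D_l$ for some $j,l$, where $\tilde D_l$ is the odd counterpart of $D_l$. Each of these analytic equations has finitely many solutions.

The limit values of $n(t)$ hence form a countable connected set, which is a single point. Since $D>0$, this value of $n$ determines $D$ and $\alpha$ on $\Omega$. ∎

### D. Collective excitations

We now study a stationary state of level $j$, for either sign of $\Delta_c$. In this subsection $n$, $D$ and $H$ denote stationary values.

We remove the global phase by writing $\psi=c(u_j+\xi)$ with even $\xi\perp u_j$, and we put $\alpha=\alpha_*+\delta\alpha$. With $\delta n=|\alpha|^2-n$, Eq. (1b) becomes

$$i\dot\xi=(H-E_j)\xi+\delta n\left[U-\langle u_j|U|u_j+\xi\rangle\right](u_j+\xi).$$

Together with Eq. (1a), this has the form $\dot z=Az+F(z)$ for $z=(\delta\alpha,\xi)$. The nonlinearity is smooth in the norm of $\mathbb C\times L^2$, and $F(0)=F'(0)=0$. With $\omega_m=E_m-E_j$, the linear part is

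$$\delta\dot\alpha=-(\kappa+iD)\delta\alpha-i\alpha_*\delta D,\qquad i\dot\xi_m=\omega_m\xi_m+U_{jm}\delta n,\tag{12}$$

where $\delta D=2N\sum_{m\neq j}U_{jm}\mathrm{Re}\,\xi_m$ and $\delta n=2\,\mathrm{Re}(\alpha_*^*\delta\alpha)$.

For a mode proportional to $e^{\lambda t}$, Eqs. (12) and their conjugates give

$$\left[(\lambda+\kappa)^2+D^2\right]\delta n=-2nD\,\delta D,\qquad \delta D=-2N\sum_{m\neq j}\frac{\omega_mU_{jm}^2}{\lambda^2+\omega_m^2}\,\delta n.$$

Consequently every zero with $\mathrm{Re}\,\lambda>0$ of

$$f(\lambda)=(\lambda+\kappa)^2+D^2-\sum_{m\neq j}\frac{a_m}{\lambda^2+\omega_m^2},\qquad a_m=4nDN\omega_mU_{jm}^2,\tag{13}$$

is an eigenvalue of $A$. The sum $\sum|a_m|$ is finite because $Uu_j\in H^1$.

Part (ii) of the next lemma is an instance of the dissipation-induced instability of negative energy modes [15]. It needs no weak coupling assumption.

**Lemma 5.** *Let $f$ have the form (13), with distinct $\omega_m^2>0$ tending to infinity and real $a_m$ with $\sum|a_m|<\infty$. Put $G(\lambda)=1+\sum a_m/|\lambda^2+\omega_m^2|^2$.*

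*(i) Let all $a_m\ge0$. Then each nonreal zero has the damping rate $\gamma=-\mathrm{Re}\,\lambda=\kappa/G(\lambda)\in(0,\kappa]$. A positive zero exists if and only if $f(0)<0$.*

*(ii) Let some $a_m<0$, and let the sequence $|\omega_m|$ have arbitrarily large gaps. Then $f$ has a zero with $\mathrm{Re}\,\lambda>0$.*

*Proof.* Direct evaluation gives

$$\mathrm{Im}f=2\,\mathrm{Im}\lambda\,\left[\kappa+G(\lambda)\,\mathrm{Re}\,\lambda\right].\tag{14}$$

This proves the first claim in (i). The second holds because $f$ increases to infinity on the positive real axis.

For (ii), suppose that there is no such zero. Consider the part of the closed first quadrant with $\rho\le|\lambda|\le\rho'$. We choose $\rho$ small, and $\rho'$ large and at distance at least one from all $|\omega_m|$. On the outer arc $|G-1|\le\sum|a_m|/\rho'^2<1$. The bracket in Eq. (14) is thus positive on both arcs, and also on the imaginary axis away from the poles. On the real axis $f$ is real and nonzero.

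It follows that $-1/f$ is holomorphic on this region and has nonnegative imaginary part on the boundary. The minimum principle gives $\mathrm{Im}f\ge0$ inside. However, if $a_m<0$, Eq. (14) shows that $\mathrm{Im}f(i|\omega_m|+\varepsilon)\to-\infty$ as $\varepsilon\downarrow0$. This is a contradiction. ∎

### E. Selection of the ground state

Linear instability restricts the basin of attraction by the cone argument of invariant manifold theory [16]. We give the argument in full, since the linearization has infinitely many weakly damped modes.

**Lemma 6.** *If $A$ has an eigenvalue with positive real part, the states that converge to the stationary state form a meagre subset of $P_e$.*

*Proof.* By Eq. (12), $A$ is a finite rank perturbation of the generator of a contraction semigroup. By Duhamel's formula, $e^A$ is a contraction plus a compact operator. Its spectrum outside the unit circle therefore consists of isolated eigenvalues of finite multiplicity, and there is at least one.

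We can thus split the space into invariant parts $Z_u\oplus Z_c$ with $0<\dim Z_u<\infty$. In an equivalent norm $\max(|z_u|,|z_c|)$ we have

$$|e^Az_u|\ge b_2|z_u|,\qquad |e^Az_c|\le b_1|z_c|,\qquad 1<b_1<b_2.$$

The space $Z_u$ lies in the domain of $A$, and hence in $\mathbb C\times H^2$.

On a small closed ball $B$, the nonlinear time-one map differs from $e^A$ by a map with Lipschitz constant $\varepsilon<(b_2-b_1)/2$. Suppose that two solutions stay in $B$ for all $t\ge0$ and that their initial difference $d\neq0$ lies in $Z_u$. By induction, $|d_c|\le|d_u|$ at all integer times, and $|d_u|$ grows by a factor of at least $b_2-\varepsilon>1$ in each step. This contradicts the boundedness of $B$.

The set $\Sigma\subset P_e$ of states that remain in $B$ is closed. It has no interior, because an arbitrarily small displacement along $Z_u$ leaves it. Every converging solution lies in $\Sigma$ at some integer time. The basin is thus contained in countably many homeomorphic images of $\Sigma$. ∎

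*Proof of Theorem 1(c).* Let $j\ge1$. Since $D>0$, Lemma 3 gives $a_l<0$ for every $l<j$. After terms with equal $\omega_m^2$ are combined, this negative coefficient survives unless $E_j-E_l=E_m-E_j$ for some $m>j$.

Restrict $\eta$, and thereby $n$, to a bounded interval. By Eq. (9) there is a $J$ such that $E_j-E_{j-1}<E_{j+1}-E_j$ for all $j>J$. For these levels the coefficient with $l=j-1$ survives.

For $1\le j\le J$ we take $l=0$. The analytic function $E_m+E_0-2E_j$ equals $m^2-2j^2\neq0$ at $n=0$. It has finitely many zeros in the interval, and none for large $m$. Only finitely many pairs $(j,n)$ are therefore exceptional, and each determines one $\eta$ through Eq. (3).

For all other $\eta$, Lemmas 5 and 6 show that each of the countably many excited stationary states has a meagre basin. Part (b) completes the proof. ∎

*Proof of Theorem 1(d).* Since $D$ is bounded, Eq. (3) forces $n\to\infty$ as $\eta\to\infty$. From $nU_{00}\le E_0=O(\sqrt n)$ we obtain $D_0\to-\Delta_c<0$. For large $\eta$, all $a_m$ of every ground state are therefore negative, and Lemmas 5 and 6 apply. ∎

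Two further consequences hold for $\Delta_c\le0$. First, second order perturbation theory for $j=0$ gives

$$f(0)=\frac{d}{dn}\left[n(\kappa^2+D_0^2)\right].$$

Ground states on a branch of negative slope thus have a meagre basin as well.

Second, there is an explicit sufficient condition for cooling. At a stationary state of level $j$, $\mathcal L$ takes the value

$$\ell_j(n)=NE_j(n)-\Delta_cn-W(n).\tag{15}$$

Let $\Lambda_1$ be the minimum of $\ell_1$ on $[0,\eta^2/\kappa^2]$. By Lemma 2, every even state with $|\alpha|<\eta/\kappa$ and $\mathcal L<\Lambda_1$ converges to a ground state. No value of $\eta$ is excluded here.

## III. BEC in a ring cavity

For a ring cavity pumped equally from both sides, Ref. [4] uses a symmetric and an antisymmetric mode, $\alpha_s$ and $\alpha_a$. We put $\alpha=\alpha_s/\sqrt2$ and $\beta=i\alpha_a/\sqrt2$, and absorb factors $2$ and $\sqrt2$ into $U_0$ and $\eta$. The optical potential is then $U_0|\alpha\cos(x/2)+\beta\sin(x/2)|^2$, and

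$$\dot\alpha=-(\kappa+iD)\alpha-iS\beta+\eta,\qquad \dot\beta=-(\kappa+iD_a)\beta-iS\alpha.\tag{16}$$

Here $D_a=NU_0\langle\sin^2(x/2)\rangle-\Delta_c$ and $S=N\langle U_a\rangle$, with $U_a=\frac12U_0\sin x$.

States with even $\psi$ and $\beta=0$ obey Eqs. (1), so Theorem 1 holds within this invariant set. The odd excitations are new, because they couple to $\beta$. We treat them in the linear regime for any $g\ge0$. The ground state wave function $\psi_0$ is now the positive minimizer of $\mathcal E(\cdot,n)$, which is unique and even.

**Theorem 2.** *Consider a ground state with $D_a>0$. All odd modes that involve the light are damped if and only if*

$$\kappa^2+DD_a>0.\tag{17}$$

*Both inequalities always hold for $\Delta_c\le0$. Each such mode of nonzero frequency has $0<\gamma<\kappa$.*

*Proof.* Write $\psi=e^{-i\mu t}(\psi_0+\xi_1+i\xi_2)$ with real odd $\xi_1,\xi_2$, and put $\sigma=2\,\mathrm{Re}(\alpha_*^*\beta)$. To first order,

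$$\dot\xi_1=M_-\xi_2,\qquad\dot\xi_2=-M_+\xi_1-\sigma U_a\psi_0,\qquad S=2N\langle U_a\psi_0|\xi_1\rangle.$$

The operators $M_-=H+g\psi_0^2-\mu$ and $M_+=M_-+2g\psi_0^2$ are strictly positive on odd functions. Define $\mathcal B=M_-^{1/2}M_+M_-^{1/2}$ and $\zeta=M_-^{1/2}U_a\psi_0$.

Since $D_a\neq0$, a mode with $\beta\ne0$ has $\sigma\ne0$. The elimination used in Sec. II D then gives the condition

$$f_a(\lambda)=(\lambda+\kappa)^2+D_a^2-4nD_aN\langle\zeta|(\lambda^2+\mathcal B)^{-1}|\zeta\rangle=0.\tag{18}$$

This has the form (13) with nonnegative coefficients, not all zero. By Lemma 5(i) it remains to compute $f_a(0)$.

Differentiating the stationary Gross-Pitaevskii equation with respect to $x$ gives $M_+\psi_0'=nU_a\psi_0$. Therefore

$$4nN\langle\zeta|\mathcal B^{-1}|\zeta\rangle=4N\int U_a\psi_0\psi_0'\,dx=-NU_0\langle\cos x\rangle=D_a-D.$$

It follows that $f_a(0)=\kappa^2+DD_a$. ∎

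In these variables the Lamb-Dicke result of Ref. [4] for the lowest odd frequency reads

$$\nu_1^2=\omega_0^2\,\frac{\kappa^2-DD_a}{\kappa^2+D_a^2},$$

where $\omega_0$ is the trap frequency. Taken literally, it predicts an instability for $DD_a>\kappa^2$. The term $DD_a$ is of first order in $\omega_R/\omega_0$, and Eq. (17) shows that it enters the exact criterion with the opposite sign. The instability does not occur.

The expansion of Ref. [4] for large $\kappa$ also suggests that the damping of this oscillation grows without limit with the pump strength. Theorem 2 bounds it by $\kappa$.

## IV. Interacting Bose gas

We return to the standing wave cavity. Lemmas 1 and 2 hold for all $g\ge0$, but the classification of dark solutions used the linearity of the Schrödinger equation. Let $\mathcal E_0(n)=\min_\psi\mathcal E(\psi,n)$ and

$$\ell(n)=N\mathcal E_0(n)-\Delta_cn-W(n).$$

Since $\ell'=D-\sqrt{\eta^2/n-\kappa^2}$, the critical points of $\ell$ correspond to the self-consistent ground states.

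**Theorem 3.** *Let $\Delta_c\le0$.*

*(a) For every $g\ge0$ and every initial state, $\int_0^\infty\dot n^2dt<\infty$ and $\dot\alpha\to0$.*

*(b) For every $g\ge0$, a ground state at a strict local minimum $n_*$ of $\ell$ is Lyapunov stable in $\mathbb C\times H^1$, up to the phase of $\psi$.*

*(c) For every $\Lambda$ and every $\delta>0$ there is a $g_0>0$ with the following property. If $g\le g_0$, each even solution with $|\alpha(0)|<\eta/\kappa$ and $\mathcal L(0)\le\Lambda$ eventually remains within distance $\delta$ of one stationary state of the ideal gas, in $\mathbb C\times L^2$ and up to a phase. For $\Lambda<\Lambda_1$ this state is a ground state.*

*Proof.* (a) The integral is finite by Lemma 1. The function $\dot\alpha=\eta-(\kappa+iD)\alpha$ is continuous on $\mathbb C\times L^2$ and vanishes on $\Omega$ by Lemma 2.

(b) We have $\mathcal L=\ell(n)+N(\mathcal E-\mathcal E_0)+K$, and the last two terms are nonnegative. Initial states close to the ground state satisfy $\mathcal L\le\ell(n_*)+\varepsilon$, and by Lemma 1 this persists. Since $n(t)$ is continuous, it stays near $n_*$, and both nonnegative terms are at most $\varepsilon$.

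Smallness of $K$ forces $\varphi$ to be near $\varphi_s$. Smallness of $\mathcal E-\mathcal E_0$ forces $\psi$ to be near $\psi_0$ in $H^1$, up to a phase. Indeed, a minimizing sequence has a subsequence converging weakly to a minimizer, and the kinetic energies converge along it.

(c) Take $g_k\to0$ and even dark solutions for $g_k$ with $\mathcal L\le\Lambda$. The compactness argument of Lemma 2 gives a subsequence converging to a dark solution for $g=0$ with $\mathcal L\le\Lambda$. By Lemma 4 the limit is one of the finitely many stationary states with $\ell_j(n)\le\Lambda$.

For small $g$, all such dark solutions therefore lie in disjoint neighbourhoods of these states, of radius less than $\delta/2$. The connected set $\Omega$ lies in just one of them. Finally, $\Lambda<\Lambda_1$ excludes $j\ge1$. ∎

## V. Conclusions

The damping found by Horak and Ritsch for weak excitations extends to all symmetric states of finite energy. Under a constant pump with $\Delta_c\le0$, an ideal condensate in such a state always settles into a single self-consistent eigenstate, for any cavity linewidth and coupling strength. Apart from a discrete set of pump strengths, this is generically a ground state. For any $\Delta_c>0$ the last conclusion fails at strong pumping.

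The results concern the one-dimensional mean-field model with lattice-periodic wave functions. They do not include photon noise, which depletes a finite condensate at long times [17]. We obtain no rate of convergence, and we have not excluded that a vanishing fraction of the atoms retains a finite amount of kinetic energy.

Three further questions remain open: whether the exceptional pump strengths in Theorem 1(c) can be removed, whether $\delta$ in Theorem 3(c) can be replaced by exact convergence to an interacting stationary state, and how large asymmetric excitations evolve in the ring cavity.
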